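\documentclass{amsart}
\usepackage{amssymb}

\newtheorem*{THMA}{Theorem A}
\newtheorem*{THMB}{Theorem B}
\swapnumbers
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\En}{\widehat{E(n)}}
\newcommand{\an}{\alpha\langle n\rangle}
\newcommand{\Hom}{\mathrm{Hom}}

\title{Chromatic subrings of singular cohomology and the transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short proof of Powell's description, up to $F$--isomorphism, of the subring of mod $p$ Borel cohomology associated to the completed Johnson--Wilson spectrum. The character theorem of Hopkins, Kuhn and Ravenel is replaced by the transfer of a single class, and the Hopf ring calculations of Green, Hunton and Schuster by an application of Lannes' theorem.
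\end{abstract}

\maketitle

\section{Introduction}

A spectrum $E$ singles out a subring $H^*_E(X)$ of the mod $p$ cohomology of a space $X$, generated by the classes pulled back along maps from $X$ to the spaces of the $\Omega$--spectrum of $E$. Green, Hunton and Schuster \cite{ghs} introduced this construction, for the even spaces, as a generalization of the Chern subring of a finite group $G$. For $X=BG$ and the $I_n$--complete Johnson--Wilson spectrum $\En$, they identified the variety of the subring in terms of conjugacy of elementary abelian subgroups of rank at most $n$, using categories due to Green and Leary \cite{gl}. The aim of this paper is to simplify the proof of Powell's extension \cite{p} of their theorem.

Powell's results are expressed by means of a functor $\an$ on the category $\K$ of unstable algebras over the Steenrod algebra; it is recalled in Section~\ref{ss:alpha}. Write $\F$ for the field with $p$ elements. The first result is an upper bound for the subring.

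\begin{THMA}
Let $n\geq 1$, and let $X$ be a space such that every morphism $H^*(X)\to H^*(B\F^n)$ in $\K$ is induced by a map. Then there is a natural $F$--monomorphism of unstable algebras
\[ H^*_{\En}(X)\longrightarrow \an H^*(X). \]
\end{THMA}

The main theorem asserts that the bound is attained for Borel constructions.

\begin{THMB}
Let $n\geq 0$, let $G$ be a finite group and let $X$ be a finite $G$--CW--complex. Then there is a natural $F$--isomorphism
\[ H^*_{\En}(EG\times_G X)\longrightarrow \an H^*(EG\times_G X). \]
\end{THMB}

As in \cite{ghs,p}, the strategy is to compare two maps out of the classifying space $BV$ of an elementary abelian group by passing to $E$--cohomology. The proof in \cite{p} imports two substantial results for this purpose; neither is used here.

The first is the character theorem of Hopkins, Kuhn and Ravenel \cite[Theorem C]{hkr}, which calculates $p^{-1}E^*(EG\times_G X)$. Hunton and Schuster \cite{hs} suggested that the case of $BG$ should not require it. Indeed, to distinguish one map $B\F^n\to EG\times_G X$ from the others, it is enough to transfer one class from an elementary abelian subgroup (Proposition~\ref{prop:sep}). The idea of evaluating classes as characters is taken from \cite{hkr}, and the count involved is an instance of the induction formula \cite[Theorem D]{hkr}; the little that is needed is proved directly.

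The second is the theorem that maps from $BV$ to the spaces of $\En$ are detected by singular cohomology \cite[Theorem 4.1]{ghs}. These spaces are not of finite type, and the proof in \cite{ghs} combines the Baker--W\"urgler tower with calculations in Hopf rings. Applying Lannes' theorem to the stages of the same tower gives the result in a few lines (Proposition~\ref{prop:hur}).

The proof of Theorem B occupies Sections~\ref{s:unst}--\ref{s:borel}. Beyond the formalism of \cite{hls} in which the theorem is stated, it uses Lannes' theorem, the calculation of $E^*(BV)$, and the half of Quillen's theorem which says that elementary abelian subgroups detect cohomology modulo nilpotents.

The argument for Theorem A in \cite[Section 6.2]{p} realizes morphisms to $H^*(BV)$ for $V$ of every rank, although the statement assumes this only in rank $n$. The version which that argument establishes is Corollary~\ref{cor:A} below. Section~\ref{s:rank} supplies the additional step needed for the statement as given, and also shows that the conclusion holds whenever $H^*(X)$ is of finite type. Theorem B does not depend on that section.

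\section{Unstable algebras}\label{s:unst}

This section reduces both theorems to statements about morphisms with target $H^*(BV)$. Throughout the paper, singular (co)homology has coefficients in $\F$, the letters $V,W$ denote finite-dimensional $\F$--vector spaces, and $\Lambda=\F^n$. Spaces have the homotopy type of CW--complexes and maps are unpointed.

\subsection{Points and nilclosure}

A morphism in $\K$ is an \emph{$F$--monomorphism} if its kernel consists of nilpotent elements. It is an \emph{$F$--isomorphism} if, in addition, each element of the target has a $p^k$--th power in the image, for some $k$.

\begin{nota}
For $K\in\K$, let $gK(V)=\Hom_\K(K,H^*(BV))$, a profinite set under pointwise convergence. Its elements are called the \emph{$V$--points} of $K$, or of $Y$ when $K=H^*(Y)$. The \emph{nilclosure} $\overline K$ is the unstable algebra which consists in degree $d$ of the families of continuous maps $gK(V)\to H^d(BV)$ natural in $V$. Evaluation defines a morphism $\eta\colon K\to\overline K$.
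\end{nota}

The following facts are standard; see \cite[Lemma 2.6.5, Corollary 3.8.7]{s} for the first two and \cite[Part II]{hls} for the third.

\begin{thm}\label{thm:std}\leavevmode
\begin{enumerate}
\item For each nonzero $z\in H^d(BV)$, there is a Steenrod operation $\theta$ such that $\theta z$ is not nilpotent.
\item A $V$--point of an unstable subalgebra of $K$ extends to $K$.
\item The morphism $\eta\colon K\to\overline K$ is an $F$--isomorphism.
\end{enumerate}
\end{thm}

\subsection{The functor $\an$}\label{ss:alpha}

\begin{defn}\cite[Section 5]{p}
For $V$--points $\phi,\psi$ of $K$, write $\phi\sim_n\psi$ if $j^*\phi=j^*\psi$ for every linear map $j\colon\Lambda\to V$. The algebra $\an K\subset\overline K$ consists of the families which factor through the quotients $gK(V)/{\sim_n}$.
\end{defn}

\begin{lem}\label{lem:crit}
Let $R\subset K$ be an unstable subalgebra. Suppose that, for all $V$, any two $V$--points with $\phi\sim_n\psi$ agree on $R$. Then $\eta$ restricts to an $F$--monomorphism $R\to\an K$. This is an $F$--isomorphism if, conversely, any two $V$--points which agree on $R$ satisfy $\phi\sim_n\psi$.
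\end{lem}

\begin{proof}
The hypothesis says that $\eta(R)\subset\an K$, and the kernel of $\eta$ consists of nilpotent elements. Restriction $gK(V)\to gR(V)$ is a continuous surjection of profinite sets by Theorem~\ref{thm:std}(2), hence a quotient map. Under the converse hypothesis, its fibres are the classes of $\sim_n$. Thus $\an K=\overline R$, and Theorem~\ref{thm:std}(3) applies to $R$.
\end{proof}

\begin{rem}
The case $n=0$ of Theorem B is immediate. Here the spectrum is $H\mathbb Q$, whose spaces have mod $p$ acyclic components, and $\phi\sim_0\psi$ means that $\phi$ and $\psi$ agree in degree zero. Both sides therefore reduce to $H^0$.
\end{rem}

\section{Two properties of the spectrum}\label{s:E}

From now on, $n\geq1$ and $E=\En$, with associated $\Omega$--spectrum $\bE_\bullet$. A class in $E^s(Y)$ is identified with a map $y\colon Y\to\bE_s$, so that $H^*_E(Y)$ is generated by the unstable algebras $y^*H^*(\bE_s)$. This section shows that maps $BV\to\bE_s$ are detected by singular cohomology and by restriction to rank $n$.

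\subsection{Detection in singular cohomology}

The following is a special case of Lannes' theorem.

\begin{thm}\label{thm:lannes}
{\rm\cite{l}, \cite[Section 8.1]{s}}
If $Z$ is a connected simple space whose homotopy groups are finite $p$--groups, then $[BV,Z]\to\Hom_\K(H^*(Z),H^*(BV))$ is a bijection.
\end{thm}

\begin{prop}\label{prop:hur}
Two maps $BV\to\bE_s$ which agree in singular cohomology are homotopic.
\end{prop}

\begin{proof}
The spectrum $E$ is the homotopy limit of a tower of spectra $E/I_n^k$ with coefficients $E^*/I_n^k$ \cite{bw}; these coefficients are finite $p$--groups in each degree. Choose a model of $BV$ with finite skeleta $BV^{(k)}$. The groups $(E/I_n^k)^s(BV^{(k)})$ are finite, so the Milnor sequence has no $\lim^1$ term and
\[ E^s(BV)=\lim_k\,(E/I_n^k)^s(BV^{(k)}). \]
Hence two maps $BV\to\bE_s$ which are not homotopic remain so after composition with $\bE_s\to Z$, where $Z$ is the $s$--th space of $E/I_n^k$ for some $k$. If the composites land in different components of $Z$, they differ on $H^0(Z)$. Otherwise they differ on $H^*(Z)$ by Theorem~\ref{thm:lannes}.
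\end{proof}

\subsection{Detection in rank $n$}

The coefficient ring $E^*$ is an evenly graded, complete local domain of characteristic zero, and the formal group has height $n$ over the residue field. By the Gysin sequence and Weierstrass preparation, $E^*(B\F)=E^*[[t]]/([p](t))$ is free of rank $p^n$ over $E^*$, and $E^*(BV\times BW)=E^*(BV)\otimes_{E^*}E^*(BW)$ (see \cite[Section 5]{hkr}).

\begin{nota}
Forgetting the grading, let $L$ be an algebraic closure of the field of fractions of $E^*$, and put $h(Y)=L\otimes_{E^*}E^*(Y)$. Since $L$ is flat over $E^*$, this is a multiplicative $\mathbb Z/2$--graded cohomology theory.
\end{nota}

\begin{lem}\label{lem:char}
The algebra $h(BV)$ is isomorphic, naturally in $V$, to the algebra of functions $\Hom(\Lambda,V)\to L$.
\end{lem}

\begin{proof}
A finite-dimensional commutative Hopf algebra in characteristic zero is reduced, by Cartier's theorem \cite[11.4]{wat}. Thus $h(BV)$ is the algebra of functions on the set $\Gamma(V)$ of $L$--algebra morphisms $h(BV)\to L$. The functor $\Gamma$ preserves finite products, so $\Gamma(\F)$ is an $\F$--vector space and $\Gamma(V)\cong\Gamma(\F)\otimes V$ naturally. As $\Gamma(\F)$ has $p^n$ elements, a choice of basis identifies $\Gamma(V)$ with $\Hom(\Lambda,V)$.
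\end{proof}

\begin{nota}
Fix such an isomorphism. For $u\in h(Y)$ and $f\colon B\Lambda\to Y$, let $u(f)\in L$ be the value of the function $f^*u$ at the identity of $\Lambda$. By naturality, the value of $u\in h(BV)$ at $j\colon\Lambda\to V$ is $u(Bj)$.
\end{nota}

\begin{cor}\label{cor:det}
A class in $E^*(BV)$ is zero if its restriction along every $j\colon\Lambda\to V$ is zero.
\end{cor}

\begin{proof}
The free module $E^*(BV)$ embeds in $h(BV)$, and all values of the class vanish.
\end{proof}

\subsection{Combining the two properties}

\begin{prop}\label{prop:comb}
For maps $f_1,f_2\colon BV\to Y$, consider the conditions:
\begin{enumerate}
\item[(a)] $f_1^*\sim_n f_2^*$ as $V$--points of $Y$;
\item[(b)] $f_1^*$ and $f_2^*$ agree on $E^*(Y)$;
\item[(c)] $f_1^*$ and $f_2^*$ agree on $H^*_E(Y)$.
\end{enumerate}
Then {\rm(a)} implies {\rm(b)}, and {\rm(b)} is equivalent to {\rm(c)}.
\end{prop}

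\begin{proof}
By the definition of $H^*_E$, (b) implies (c). Suppose that (a) or (c) holds, and let $y\colon Y\to\bE_s$. For each $j\colon\Lambda\to V$, the two maps $y\circ f_i\circ Bj$ agree in singular cohomology, hence are homotopic by Proposition~\ref{prop:hur}. Corollary~\ref{cor:det} gives $f_1^*y=f_2^*y$.
\end{proof}

Together with Lemma~\ref{lem:crit}, this yields the following.

\begin{cor}\label{cor:A}
If, for all $V$, every $V$--point of $X$ is induced by a map, then $\eta$ restricts to an $F$--monomorphism $H^*_E(X)\to\an H^*(X)$. \qed
\end{cor}

\section{Borel cohomology}\label{s:borel}

In this section $G$ is a finite group, $X$ is a finite $G$--CW--complex, and $X_{hG}$ denotes $EG\times_G X$.

\subsection{The main theorem}

\begin{nota}
A \emph{$V$--pair} $(\rho,x)$ consists of a homomorphism $\rho\colon V\to G$ and a point $x\in X^{\rho(V)}$. It defines a map $f_{\rho,x}\colon BV\to X_{hG}$. The homotopy class of this map is unchanged if $x$ is moved within its path component of $X^{\rho(V)}$, or if the pair is replaced by $(\gamma^{-1}\rho\gamma,\gamma^{-1}x)$ for $\gamma\in G$.
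\end{nota}

\begin{thm}\label{thm:B}
The morphism $\eta$ restricts to an $F$--isomorphism
\[ H^*_E(X_{hG})\longrightarrow\an H^*(X_{hG}). \]
\end{thm}

\begin{proof}
The proof uses two statements, established in Sections~\ref{ss:real} and~\ref{ss:sep}:
\begin{enumerate}
\item every $V$--point of $X_{hG}$ is induced by a $V$--pair;
\item if the maps defined by two $\Lambda$--pairs agree on $E^*(X_{hG})$, then they are homotopic.
\end{enumerate}
By (1) and Lemma~\ref{lem:crit}, it suffices to show that the conditions of Proposition~\ref{prop:comb} are equivalent for maps $f_{\rho,x}$ and $f_{\rho',x'}$. Only the implication from (b) to (a) remains. If (b) holds then, for each $j\colon\Lambda\to V$, the maps $f_{\rho j,x}$ and $f_{\rho'j,x'}$ agree on $E^*(X_{hG})$. They are homotopic by (2), which gives (a).
\end{proof}

\subsection{Realization of points}\label{ss:real}

The following consequence of Quillen's theorem is well known.

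\begin{lem}
Every $V$--point of $X_{hG}$ is of the form $f_{\rho,x}^*$.
\end{lem}

\begin{proof}
Quillen \cite[Theorem 6.2]{q} shows that the kernel of the restriction morphism
\[ H^*(X_{hG})\longrightarrow\prod_{(A,C)}H^*(BA) \]
consists of nilpotent elements; the finite product runs over the elementary abelian $p$--subgroups $A\subset G$ and the components $C$ of $X^A$. A $V$--point vanishes on the kernel by Theorem~\ref{thm:std}(1), and extends to the product by Theorem~\ref{thm:std}(2). The only idempotents of $H^*(BV)$ are $0$ and $1$, so the extension factors through one of the $H^*(BA)$. Finally, a morphism $H^*(BA)\to H^*(BV)$ in $\K$ is determined in degree one, hence is induced by a homomorphism $V\to A$.
\end{proof}

\subsection{Separation by the transfer}\label{ss:sep}

A finite covering $q$ has a transfer $q_!$ in $E$--cohomology, and so in $h$. The transfer commutes with pullback, is additive over disjoint unions of coverings, is the identity for a covering of degree one, and satisfies $u\cdot q_!(z)=q_!(q^*u\cdot z)$ \cite[Chapter 4]{a}.

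\begin{prop}\label{prop:sep}
For each $\Lambda$--pair $(\rho,x)$, there is a class $u\in h(X_{hG})$ such that $u(f_{\rho,x})\neq0$, whereas $u(f_{\rho',x'})=0$ for every $\Lambda$--pair with $f_{\rho',x'}\not\simeq f_{\rho,x}$. In particular, statement {\rm(2)} above holds.
\end{prop}

\begin{proof}
Put $A=\rho(\Lambda)$ and let $C$ be the component of $x$ in $X^A$. Let $\delta\in h(BA)$ be the idempotent which corresponds under Lemma~\ref{lem:char} to the characteristic function of $\rho\colon\Lambda\to A$. Since $\rho$ is onto, $\delta$ restricts to zero on each proper subgroup of $A$.

The summand $\delta\cdot h((-)_{hA})$ is therefore a cohomology theory on $A$--complexes which vanishes on the orbits $A/W$ with $W\neq A$. Now $X$ is obtained from $X^A$ by attaching finitely many cells of these orbit types, so restriction is an isomorphism
\[ \delta\cdot h(X_{hA})\cong\delta\cdot h(BA\times X^A). \]
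Let $w$ be the class on the left which corresponds to $\delta\times1_C$, where $1_C$ is the characteristic function of $C$. For a $\Lambda$--pair $(\sigma,y)$ of the $A$--complex $X$, the equation $w=\delta w$ shows that $w(f_{\sigma,y})=0$ unless $\sigma=\rho$. If $\sigma=\rho$, then $y\in X^A$ and the value is $1_C(y)$.

Define $u=q_!(w)$, where $q\colon X_{hA}\to X_{hG}$ is the covering with fibre $G/A$. The pullback of $q$ along $f_{\rho',x'}$ has one component for each orbit of $\Lambda$ acting on $G/A$ through $\rho'$, and $f_{\rho',x'}^*u$ is the sum of the corresponding transfers.

An orbit with stabilizer $W\neq\Lambda$ contributes a transfer from $BW$ to $B\Lambda$. The characteristic function of the identity of $\Lambda$ restricts to zero on $BW$, hence annihilates this transfer; that is, the transfer has value zero at the identity. A fixed coset $\gamma A$ contributes the value $w(f_{\gamma^{-1}\rho'\gamma,\,\gamma^{-1}x'})$. Consequently
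\[ u(f_{\rho',x'})=\#\{\gamma A\in G/A \mid \gamma^{-1}\rho'\gamma=\rho\ \text{ and }\ \gamma^{-1}x'\in C\}. \]
If this set is nonempty, then $f_{\rho',x'}\simeq f_{\rho,x}$. For $(\rho',x')=(\rho,x)$ it contains the coset $A$, and its cardinality is nonzero in $L$, which has characteristic zero.

Maps which agree on $E^*(X_{hG})$ agree on $u$, whence the last assertion.
\end{proof}

This completes the proof of Theorem B.

\begin{rem}\leavevmode
\begin{enumerate}
\item As $E^*(BV)$ is concentrated in even degrees, the proof applies unchanged to the Chern subring of \cite{ghs}, defined using only the spaces $\bE_{2s}$.
\item Only Lemma~\ref{lem:char}, Corollary~\ref{cor:det} and the case $V=\Lambda$ of Proposition~\ref{prop:hur} have been used. Suppose that $E$ is any complex-oriented theory satisfying the last of these, of height $n$, with $E^*$ evenly graded, complete local and without $p$--torsion. Then the proof applies, on taking for $L$ a faithfully flat $p^{-1}E^*$--algebra over which the finite \'etale group scheme defined by $p^{-1}E^*(B\F)$ becomes constant. This gives the axiomatic form of the theorem in \cite[Section 8.1]{p}, where the absence of $p$--torsion is implicit in the appeal to \cite{ghs} for detection in rank $n$.
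\end{enumerate}
\end{rem}

\section{Realization in rank $n$ only}\label{s:rank}

This section proves Theorem A under its stated hypothesis, which does not provide maps $BV\to X$ in higher rank. The transfer is used instead to express a $V$--point in terms of its restrictions to hyperplanes.

Here $X$ is an arbitrary space and $Z=\bE_s$. For any space $Y$, the group $H^d(Y)$ carries its compact topology as the dual of $H_d(Y)$. Induced maps, products and Steenrod operations are continuous, but $V$--points need not be.

\subsection{A finiteness condition}

\begin{thm}\label{thm:fin}
Suppose that, for each $d$, the $\Lambda$--points of $X$ have only finitely many distinct restrictions to $H^d(X)$. Then $\eta$ restricts to an $F$--monomorphism $H^*_E(X)\to\an H^*(X)$.
\end{thm}

The proof is given in Section~\ref{ss:ind}. The hypothesis clearly holds if $H^*(X)$ is of finite type. Theorem A follows from the next lemma, which is an instance of Glicksberg's theorem on weakly compact sets \cite{gli}.

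\begin{lem}
The hypothesis of Theorem~\ref{thm:fin} holds if every $\Lambda$--point of $X$ is induced by a map.
\end{lem}

\begin{proof}
Otherwise there are a class $z\in H_d(B\Lambda)$ and maps $f_1,f_2,\ldots\colon B\Lambda\to X$ such that the classes $z_i=(f_i)_*z$ are linearly independent. By compactness, the $\Lambda$--points $f_i^*$ have a cluster point, which has the form $f^*$. Extend the $z_i$ to a basis of $H_d(X)$. Let $w\in H^d(X)$ take the value $0$ on the finitely many basis vectors occurring in $f_*z$, and $1$ on the others. Then $\langle f^*w,z\rangle=0$, while $\langle f_i^*w,z\rangle=1$ for almost all $i$, a contradiction.
\end{proof}

\subsection{Three lemmas}

Let $[p]\colon Z\to Z$ represent multiplication by $p$.

\begin{lem}\label{lem:pow}
For $c\in H^*(Z)$ and $m\geq0$, the class $c^{p^m}$ lies in the image of $[p^m]^*$.
\end{lem}

\begin{proof}
By iteration it suffices to treat $m=1$. On the Hopf algebra $H_*(Z)$, the map $[p]_*$ is the Verschiebung $v$ followed by the Frobenius, and $v$ is dual to the $p$--th power map. The assertion is thus that $\ker[p]_*\subset\ker v$.

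By Wilson's theorem \cite{w}, the homology of an even space of $BP$ is polynomial over the group ring of a torsion-free abelian group, so its Frobenius is injective. The homology of an odd space is exterior on classes of odd degree, so $v$ vanishes in positive degrees. The inclusion therefore holds for the spaces of $BP\wedge P$ when $P$ is a finite spectrum with only even cells, since these are finite products of spaces of $BP$ of the same parity. As $E$ is even and Landweber exact, every map from a finite spectrum to $E$ factors through such a $P$ \cite[Proposition 2.12]{hst}. The functor $H_*\Omega^\infty$ commutes with filtered homotopy colimits, so the inclusion holds for the spaces of $BP\wedge E$, and hence for those of its retract $E$.
\end{proof}

\begin{nota}
For a $V$--point $\phi$ of $X$, let $\bar\phi\colon H^*(X\times BV)\to H^*(BV)$ be its $H^*(BV)$--linear extension. A class is \emph{null} if it is killed by every $\bar\phi$. For a hyperplane $W\subset V$, let $\tau_W\in E^0(BV)$ be the transfer of $1\in E^0(BW)$.
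\end{nota}

\begin{lem}\label{lem:norm}
Let $x\in E^s(X)$ and $a\in E^0(BV)$, and put $y=x\times a\tau_W\in E^s(X\times BV)$. The restriction of $\bar\phi$ to $y^*H^d(Z)$ depends only on the composite
\[ H^{\leq d}(Z)\xrightarrow{x^*}H^*(X)\xrightarrow{\phi}H^*(BV)\longrightarrow H^*(BW). \]
\end{lem}

\begin{proof}
Put $C=V/W$ and $DZ=(Z^C)_{hC}$, where $C$ permutes the $p$ factors of $Z^C$. The diagonal induces $\Delta\colon Z\times BV\to DZ$, along which the covering $Z^C\to DZ$ pulls back to $Z\times BW$. The transfer of a coordinate projection $Z^C\to Z$ is thus a class in $E^s(DZ)$ which pulls back to $\mathrm{id}_Z\times\tau_W$. It follows that $y$ factors through the map $X\times BV\to DZ\times BV$ defined by $x$ and $\Delta$.

Recall Steenrod's calculation of $H^*(DZ)$ \cite[Chapters VII, VIII]{se}. A basis of $H_*(Z)$ splits $H_*(Z)^{\otimes p}$ into a free $C$--module and the trivial module on the $p$--th tensor powers of the basis. Dually, and without any finiteness assumption, $H^*(DZ)$ is spanned by transfers from $Z^C$ and $H^*(BC)$--multiples of the external powers $c^{\otimes p}$, for $c\in H^*(Z)$. The transfers are killed by $\Delta^*$, because $H^*(Z\times BV)\to H^*(Z\times BW)$ is onto. Hence $y^*H^d(Z)$ lies in the $H^*(BV)$--span of the classes $(x\times1)^*\Delta^*(c^{\otimes p})$ with $|c|\leq d$.

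Such a class is given by a universal formula in the Steenrod operations on $x^*c$. Its image under $\bar\phi$ is therefore the pullback of a universal class along
\[ BV\xrightarrow{(z,1)}Q\times BV\longrightarrow(Q^C)_{hV}, \]
where $Q=K(\F,|c|)$ and $z\colon BV\to Q$ represents $\phi(x^*c)$. Sections of $(Q^C)_{hV}\to BV$ correspond to maps $BW\to Q$, and this section corresponds to the restriction of $z$. (The class obtained is the Evens norm of that restriction.) The result follows.
\end{proof}

The last lemma controls infinite sums. It is needed only when $H^*(X)$ is not of finite type.

\begin{lem}\label{lem:null}
Let $S\subset H^k(X\times BV)$ be a closed subspace on which the $\bar\phi$ have finitely many distinct restrictions, and let $J\subset S$ be the subspace of null classes. Then $J$ is open in $S$ and, for each $l$, the closure of the span of $J\cdot H^l(X\times BV)$ consists of null classes.
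\end{lem}

\begin{proof}
Recall that Lannes' functor $T_V$ is exact and commutes with tensor products and that, for $K\in\K$, the ring $(T_VK)^0$ consists of the continuous functions $gK(V)\to\F$ \cite{l}, \cite[Chapter 3]{s}. Call an unstable module $M$ \emph{negligible} if $(T_VM)^0=0$. This property passes to subquotients, to finite sums, and to tensor products with arbitrary unstable modules. The unit $K\to H^*(BV)\otimes(T_VK)^0$ is evaluation, so an element $w\in K$ is killed by all $V$--points if and only if the submodule $\A w$ which it generates is negligible.

Let $e\in H^*(BV)$ be the product of the Bocksteins of the nonzero classes of degree one. It is not a zero divisor, and it is killed by each singular endomorphism of $V$. A $V$--point of $X\times BV$ thus either kills $e$ or is some $\bar\phi$ followed by an automorphism of $V$. Hence $w$ is null if and only if $\A(ew)$ is negligible.

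Let $F(t)$ be the free unstable module on a class $\iota_t$ of degree $t=k+|e|$. It is countable and noetherian \cite[Section 1.8]{s}, so has countably many submodules. For each submodule $N$ with $F(t)/N$ negligible, let $J_N\subset S$ be the closed subspace of those $w$ for which the morphism $\iota_t\mapsto ew$ kills $N$. The $J_N$ form a countable directed family with union $J$, and $J$ has finite index in $S$. By Baire's theorem some $J_N$ is open, hence of finite index in $S$; by directedness, $N$ can be chosen with $J_N=J$.

For $w\in J$ and $w'\in H^l(X\times BV)$, the class $eww'$ is killed by every Steenrod operation which kills $\iota_t\otimes\iota_l$ in the negligible module $(F(t)/N)\otimes F(l)$. By linearity and continuity, the same holds for $ez$ whenever $z$ lies in the closure of the span of the products $ww'$. Thus $\A(ez)$ is a subquotient of a negligible module, and $z$ is null.
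\end{proof}

\subsection{Induction on the rank}\label{ss:ind}

\begin{proof}[Proof of Theorem~\ref{thm:fin}]
Fix $x\colon X\to Z$. The following statements are proved together by induction on $\dim V$; by Lemma~\ref{lem:crit}, the second implies the theorem.
\begin{enumerate}
\item For each $d$, the $V$--points of $X$ have finitely many restrictions to $x^*H^d(Z)$.
\item If $\phi\sim_n\psi$, then $\phi x^*=\psi x^*$.
\end{enumerate}
For $\dim V\leq n$ both are clear, since a surjection $\Lambda\to V$ is injective in cohomology.

Suppose that $\dim V>n$, and let $W_1,\ldots,W_m$ be the hyperplanes of $V$. Write $r_d(\phi)$ for the family of the $m$ composites $H^{\leq d}(Z)\to H^*(BW_i)$ of Lemma~\ref{lem:norm}. By induction, $r_d$ takes finitely many values and is constant on the classes of $\sim_n$. It therefore suffices to show that, for each $d$, the restriction of $\phi x^*$ to $H^d(Z)$ is determined by $r_{d'}(\phi)$, for some $d'$ independent of $\phi$.

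The class $p-\tau_{W_i}$ restricts to zero on $W_i$, and every map $\Lambda\to V$ lands in some $W_i$. Corollary~\ref{cor:det} gives $\prod_i(p-\tau_{W_i})=0$, which expands to a relation
\[ p^m=\sum_i a_i\tau_{W_i},\qquad a_i\in E^0(BV). \]
Put $y_i=x\times a_i\tau_{W_i}$, so that $\sum_i y_i=p^mx\times1$. By Lemma~\ref{lem:norm}, the restriction of $\bar\phi$ to the closed subspace $y_i^*H^k(Z)$ is determined by $r_k(\phi)$. Lemma~\ref{lem:null} applies to this subspace; let $U_i^k\subset H^k(Z)$ be the preimage of its null classes, an open subspace of finite codimension.

The group $H^d(Z^m)$ is the sum of the completed tensor products
\[ H^{k_1}(Z)\,\widehat\otimes\cdots\widehat\otimes\,H^{k_m}(Z),\qquad k_1+\cdots+k_m=d. \]
Each class is thus the sum of finitely many cross products and of classes lying in subspaces obtained by replacing one factor by $U_i^{k_i}$. The latter pull back along $(y_1,\ldots,y_m)$ to null classes, by Lemma~\ref{lem:null}. Hence $r_d(\phi)$ determines $\bar\phi\circ(y_1,\ldots,y_m)^*$ in degree $d$. Composing with the addition $Z^m\to Z$ shows that it determines $\phi x^*[p^m]^*$ in degree $d$.

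By Lemma~\ref{lem:pow}, it follows that $\phi(x^*c)^{p^m}$ is determined by $r_{p^m|c|}(\phi)$, for every homogeneous $c\in H^*(Z)$. Finally, $H^d(BV)$ is finite, so Theorem~\ref{thm:std}(1) provides finitely many Steenrod operations $\theta$ such that each $z\in H^d(BV)$ is determined by the classes $(\theta z)^{p^m}$. Applying the preceding statement to the classes $\theta c$, for $c\in H^d(Z)$, completes the induction.
\end{proof}

\end{document}
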